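\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Ordinary mixing and rational points]{Ordinary mixing and rational points on compactifications of $H\backslash H^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodnik, Takloo-Bighash and Tschinkel proved Manin's conjecture for smooth projective equivariant compactifications of $H\backslash H^r$, with $H$ simple, by deriving adelic mixing of all orders from measure rigidity. We give a short proof that needs only mixing of order two.
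\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a number field and $X$ a smooth projective $F$-variety with big anticanonical class. An adelic metric on $-K_X$ determines a height $\sH$ on $X(F)$. For a Zariski open subset $X^\circ\subset X$, put
$$
\sN(T):=\#\{x\in X^\circ(F)\mid \sH(x)\le T\}.
$$
Manin's conjecture \cite{FMT}, \cite{BM}, \cite{Peyre} asks for an asymptotic formula
\begin{equation}\label{eq:manin}
\sN(T)=c\,T(\log T)^{b-1}(1+o(1)),\qquad b:=\rk\Pic(X),
\end{equation}
as $T\to\infty$, for a suitable $X^\circ$. We give a new proof of the main theorem of Gorodnik, Takloo-Bighash and Tschinkel \cite{GTT}.

\begin{theo}\label{thm:main}
Let $H$ be a connected simple algebraic group over $F$, embedded diagonally in $G:=H^r$, with $r\ge2$. Let $X$ be a smooth projective $G$-equivariant compactification of $X^\circ:=H\backslash G$. For every adelic metric on $-K_X$, formula \eqref{eq:manin} holds with some $c>0$.
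\end{theo}

Here ``simple'' means almost $F$-simple, of any isogeny type. The metrics need only be continuous, and the boundary need not have normal crossings.

The case $r=2$ goes back to \cite{STT} and \cite{GMO}. For general $r$, the method of \cite{DRS} and \cite{EM} leads to the correlations
\begin{equation}\label{eq:corr}
\int_{H(F)\backslash H(\A)}f_1(yx_1)\cdots f_r(yx_r)\dd y,
\end{equation}
averaged over $x$ in an adelic height ball. In \cite{GTT}, their limit is found whenever all $x_i^{-1}x_j$ tend to infinity. This uses the classification of limits of adelic periods in \cite{GO}, which rests on Ratner's theorems, and a description of the groups between $H$ and $H^r$. A geometric theorem, that $-K_X$ is balanced, then serves to discard the other $x$. Bj\"orklund, Einsiedler and Gorodnik \cite{BEG} bound \eqref{eq:corr} effectively, under further hypotheses on $H$, using the effective equidistribution theorem of Einsiedler, Margulis and Venkatesh. The recent preprint \cite{TTT} treats all one-sided compactifications of semi-simple groups, with Peyre's constant. That result includes Theorem~\ref{thm:main}, but its proof is much longer and controls the cusp by a height inequality of Vojta type.

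\medskip

Our proof rests on two observations. First, a random point of a large height ball converges in law to a random point of the \emph{unrestricted} product $\prod_vX^\circ(F_v)$. By the Borel--Cantelli lemma, each $x_i^{-1}x_j$ with $i\neq j$ is then nonintegral at infinitely many places. Second, a sequence of group elements supported at distinct places tends to $1$ in the adele group if the elements are integral, and to infinity if they are not. Together, these facts give symmetries of any limit of \eqref{eq:corr} which tend to $1$ in some coordinates and to infinity in the others. Ordinary mixing then separates the two sets of coordinates.

We therefore need no measure classification, no intermediate subgroups and no balancedness. We also avoid resolution of singularities and the meromorphic continuation of height integrals. Apart from classical facts on algebraic groups and Hecke $\mathsf L$-functions, the one input is the mixing theorem of \cite{GMO}, stated below as Theorem~\ref{thm:mix}. It is a deep result, but it concerns two functions only, and it is a consequence of the theorem of \cite{GO} used in \cite{GTT}. We do not reprove multiple mixing along arbitrary sequences, or the results of \cite{GTT} for other line bundles.

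Several ingredients are borrowed. Splitting a limit coupling by induction on the number of factors is the strategy of Mozes \cite{Mozes}, also used in \cite{BEG}. That rigid and mixing systems are disjoint is classical; see \cite{FW}. The volume computation is a variant of those in \cite{STT} and \cite{CLT}. As in \cite{TTT}, it keeps only transverse contacts with the boundary, and the divergence of their total mass is also noted there. The final unfolding follows \cite{GMO} and \cite{GTT}.

\medskip

\noindent{\bf Organization of the paper.}
Sections~\ref{sect:geometry} and~\ref{sect:heights} describe the boundary and the volumes of height balls. Section~\ref{sect:wild} contains the Borel--Cantelli argument and Section~\ref{sect:mixing} the splitting argument. Theorem~\ref{thm:main} is proved in Section~\ref{sect:count}.

\section{Geometric background}\label{sect:geometry}

The normal subgroup $S:=H^{r-1}\times\{1\}$ of $G$ is a complement to the diagonal. We identify $X^\circ$ with $S$ and write its points as $x=(x_1,\dots,x_r)$, with $x_r=1$. The action of $G$ becomes
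$$
x\cdot g=(g_r^{-1}x_ig_i)_{1\le i\le r}.
$$
Put $d:=\dim X$. Let $D_\alpha$, $\alpha\in\mathcal A$, be the $F$-irreducible components of $X\setminus S$. For each $\alpha$, fix a geometric component $D'_\alpha$ of $D_\alpha$ and let $F_\alpha$ be its field of definition.

\begin{lem}\label{lem:geometry}
The $D_\alpha$ are divisors, and $\#\mathcal A=b$. The bundle $-K_X$ has a $G$-invariant section $\sigma$ with divisor $\sum_\alpha\kappa_\alpha D_\alpha$, where all $\kappa_\alpha\ge1$.
\end{lem}

\begin{proof}
Let $\sigma$ be the wedge product of the vector fields on $X$ given by a basis of $\mathrm{Lie}(S)$. It is invariant because $G$ normalizes $S$ and has no nontrivial characters. It vanishes exactly where the $S$-orbit has dimension less than $d$, that is, on $X\setminus S$. Since $S$ is semi-simple, its units are constant and $\Pic(S)$ is finite \cite[Section 6]{Sansuc}. Hence the $D_\alpha$ form a basis of $\Pic(X)_\Q$.
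\end{proof}

\section{Heights and height integrals}\label{sect:heights}

Let $\A$ be the adele ring of $F$. For a finite place $v$, we write $\fo_v$ for the integers of $F_v$, $\varpi_v$ for a uniformizer, and $k_v$ for the residue field, of order $q_v$. All varieties and maps are spread out over $\fo_v$ for almost all $v$. The space $Y:=H(F)\backslash H(\A)$ has finite volume \cite[Theorem 5.5]{PR}, and we normalize Haar measure on $H(\A)$ so that this volume is $1$. We factor the resulting measure on $S(\A)$ as $\mathrm dx=\prod_v\mathrm dx_v$, with $\vol S(\fo_v)=1$ for almost all $v$.

An adelic metric on $-K_X$ is a family of continuous metrics $\|\cdot\|_v$, almost all induced by an integral model. Put
$$
\sH_v:=\|\sigma\|_v^{-1},\qquad \sH:=\prod_v\sH_v,\qquad B_T:=\{x\in S(\A)\mid\sH(x)\le T\}.
$$
This extends the height from $S(F)$ to $S(\A)$. Each $\sH_v$ is bounded below by a positive constant. For almost all $v$, it takes values in $\{1,q_v,q_v^2,\dots\}$ and equals $1$ exactly on $S(\fo_v)$.

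\begin{lem}\label{lem:translate}
For fixed $g\in G(\A)$, the ratio $\sH(x\cdot g)/\sH(x)$ is bounded on $S(\A)$. It tends to $1$ as $g\to1$, uniformly in $x$.
\end{lem}

\begin{proof}
Since $\sigma$ is invariant, $\sH_v(x)/\sH_v(x\cdot g)$ is the norm of the map induced by $g$ between the fibers of $-K_X$ at $x$ and $x\cdot g$. This norm is positive and continuous on $X(F_v)\times G(F_v)$, and $X(F_v)$ is compact. For almost all $v$, it equals $1$ whenever $g\in G(\fo_v)$.
\end{proof}

Put $\nu_v:=\sH_v^{-1}\mathrm dx_v$. The measure $\mathrm dx_v$ is proportional to the one defined by the invariant form $\sigma^{-1}$. Thus, in local coordinates on $X(F_v)$, the measure $\nu_v$ is a fixed multiple of
$$
\|\partial_1\wedge\dots\wedge\partial_d\|_v\,|\mathrm dt_1\cdots\mathrm dt_d|_v .
$$
In particular, $\nu_v$ is finite. For almost all $v$, it gives the same mass to every residue disc, that is, to every fiber of $X(F_v)\to X(k_v)$. By our normalization, this mass is $1/\#S(k_v)$.

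Let $\mathcal A_v$ be the set of pairs $(\alpha,w)$, where $w\mid v$ is a place of $F_\alpha$ with $F_{\alpha,w}=F_v$. A rational map $\psi$ from $X$ to an $F$-torus $Q$ has an \emph{order} along $D'_\alpha$. This is the cocharacter $\xi_\alpha$ of $Q$, defined over $F_\alpha$, such that $\langle\eta,\xi_\alpha\rangle=\ord_{D'_\alpha}(\eta\circ\psi)$ for all geometric characters $\eta$ of $Q$.

\begin{lem}\label{lem:local}
Fix $\psi$ as above. For almost all $v$, the set $S(F_v)\setminus S(\fo_v)$ is the disjoint union of a set of $\nu_v$-measure $O(q_v^{-2})$ and of sets $\Omega_{\alpha,w}$, $(\alpha,w)\in\mathcal A_v$, such that
\begin{enumerate}
\item $\nu_v(\Omega_{\alpha,w})=q_v^{-1}+O(q_v^{-3/2})$;
\item on $\Omega_{\alpha,w}$ we have $\sH_v=q_v^{\kappa_\alpha}$ and $\psi\in\xi_\alpha(\varpi_w)Q(\fo_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an open set $U_\alpha\subset X_{F_\alpha}$ which meets $D'_\alpha$ and no other geometric boundary component. After shrinking it, we may assume that $D'_\alpha\cap U_\alpha$ is smooth, with equation $t_\alpha=0$, and that $\psi\cdot\xi_\alpha(t_\alpha)^{-1}$ is a morphism $U_\alpha\to Q$. The section $t_\alpha^{-\kappa_\alpha}\sigma$ generates $-K_X$ on $U_\alpha$. These properties persist over $\fo_w$ for almost all $w$, so (2) holds for
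$$
\Omega_{\alpha,w}:=\{x\in U_\alpha(\fo_w)\mid |t_\alpha(x)|_w=q_v^{-1}\}.
$$
This set fills the proportion $1-q_v^{-1}$ of each residue disc over $(D'_\alpha\cap U_\alpha)(k_w)$. By the Lang--Weil estimate \cite{LW}, the reduction of a fixed geometrically irreducible variety of dimension $e$ has $q_v^e(1+O(q_v^{-1/2}))$ points. Applied to $S$ and to $D'_\alpha\cap U_\alpha$, this gives (1).

If a point of $X(k_v)$ lies on exactly one geometric boundary component, then that component is fixed by Frobenius and corresponds to a pair in $\mathcal A_v$. The boundary discs not yet considered therefore lie over a fixed closed set of codimension at least two, and there are $O(q_v^{d-2})$ of them.
\end{proof}

Let $\pi\colon\tilde H\to H$ and $\pi\colon\tilde S\to S$ be the simply connected covers. Denote by $\mathfrak X$ the group of continuous characters of $S(\A)$ of finite order which are trivial on $S(F)\pi(\tilde S(\A))$. The next lemma is standard; compare \cite[Section 2]{STT} and \cite[Section 2]{LTT}. For $S=\mathrm{PGL}_n$, it says that such characters factor through the determinant.

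\begin{lem}\label{lem:char}
For $\chi\in\mathfrak X$, there are an $F$-torus $Q$, a character $\omega$ of $Q(\A)/Q(F)$ of finite order, and a rational map $\psi$ from $X$ to $Q$, such that $\chi_v=\omega_v\circ\psi$ almost everywhere on $S(F_v)$, for every $v$.
\end{lem}

\begin{proof}
Embed $Z:=\ker(\tilde S\to S)$ in a quasi-trivial torus $R$. Put $S':=(\tilde S\times R)/Z$, so that $S'/R=S$, and let $\delta\colon S'\to Q:=S'/\tilde S$ be the projection. Its fibers are $\tilde S$-torsors. Such torsors are trivial over nonarchimedean $F_v$ and satisfy the Hasse principle over $F$ \cite[Theorems 6.4 and 6.6]{PR}. They are trivial over almost all $\fo_v$, by Lang's theorem and Hensel's lemma. Hence $\delta$ maps $S'(\A)$ openly onto a subgroup of finite index in $Q(\A)$, and this subgroup meets $Q(F)$ in $\delta(S'(F))$.

The pullback of $\chi$ to $S'(\A)$ is trivial on $S'(F)\tilde S(\A)$. It therefore has the form $\omega\circ\delta$, with $\omega$ as stated. By Hilbert's Theorem 90, the map $S'\to S$ has a rational section. Let $\psi$ be its composite with $\delta$.
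\end{proof}

Let $\tau_v$ be the probability measure proportional to $\nu_v$. We equip the unrestricted product
$$
\bS:=\prod_vS(F_v)\supset S(\A)
$$
with the product topology and the measure $\tau:=\prod_v\tau_v$. Let $\beta_T$ be Haar measure on $B_T$, divided by $\vol(B_T)$.

\begin{prop}\label{prop:volume}
As $T\to\infty$:
\begin{enumerate}
\item $\vol(B_T)\sim c_0T(\log T)^{b-1}$, with $c_0>0$;
\item $\beta_T(\phi)\to\tau(\phi)$ for every bounded Borel function $\phi$ on $\bS$ which depends on finitely many places;
\item $\beta_T(\chi)$ converges for every $\chi\in\mathfrak X$.
\end{enumerate}
\end{prop}

\begin{proof}
We compute $\int_{B_T}\phi\chi\dd x$. Take $Q,\omega,\psi$ from Lemma~\ref{lem:char}, with $Q$ trivial if $\chi=1$. Then $\chi_\alpha:=\omega\circ\mathrm N_{F_\alpha/F}\circ\xi_\alpha$ is a Hecke character of $F_\alpha$ of finite order. Let $\Sigma$ be a finite set of places containing the archimedean ones, those on which $\phi$ depends, and all exceptional or ramified ones.

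Give Dirichlet series the submultiplicative norm $\|\sum a_nn^{-s}\|:=\sum|a_n|/n$. For $v\notin\Sigma$, Lemma~\ref{lem:local} gives
$$
\int_{S(F_v)}\chi_v\sH_v^{-s}\dd x_v
=1+\sum_{(\alpha,w)\in\mathcal A_v}\frac{\chi_\alpha(\varpi_w)}{q_v^{1+\kappa_\alpha(s-1)}}+O(q_v^{-3/2}),
$$
with the error measured in this norm. The same expansion holds for the Euler factor at $v$ of
$$
\Lambda_\chi(s):=\prod_{\alpha\in\mathcal A}\mathsf L^\Sigma(1+\kappa_\alpha(s-1),\chi_\alpha)=\sum_n\lambda_\chi(n)n^{-s},
$$
where $\mathsf L^\Sigma$ omits the places above $\Sigma$. The quotient of the two factors is $1+O(q_v^{-3/2})$, so that
\begin{equation}\label{eq:euler}
\prod_{v\notin\Sigma}\int_{S(F_v)}\chi_v\sH_v^{-s}\dd x_v=\Lambda_\chi(s)P(s),
\end{equation}
where $P(s)=\sum p_nn^{-s}$ has finite norm. If $\chi=1$, then $P(1)$ is an absolutely convergent product of positive numbers, and so is positive.

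We use Delange's Tauberian theorem \cite{Delange} in the following form. Suppose that a Dirichlet series with coefficients $a_n\ge0$ converges for $\Re(s)>1$ and continues meromorphically to the plane, with a single pole, at $s=1$, of order $b$. Then $\sum_{n\le t}a_n$ is asymptotic to a positive multiple of $t(\log t)^{b-1}$.

By Hecke's theory, $\Lambda_\chi$ is holomorphic apart from a pole of order at most $b$ at $s=1$, and the order is $b$ for $\chi=1$. Also $|\lambda_\chi|\le\lambda_1$. Applying the theorem to $\lambda_1$, $2\lambda_1+\Re\lambda_\chi$ and $2\lambda_1+\Im\lambda_\chi$, we obtain
$$
M(t):=\sum_{n\le t}\lambda_\chi(n)=(c_\chi+o(1))\,t(\log t)^{b-1},\qquad c_1>0.
$$
Let the subscript $\Sigma$ denote products over $v\in\Sigma$. By \eqref{eq:euler} and Fubini's theorem, used first for $\phi=\chi=1$,
$$
\int_{B_T}\phi\chi\dd x=\int_{S(F_\Sigma)}\phi(x)\chi_\Sigma(x)\sum_np_n\,M\Big(\frac{T}{n\sH_\Sigma(x)}\Big)\dd x_\Sigma .
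$$
Divide by $T(\log T)^{b-1}$. Since $\sH_\Sigma$ is bounded below, the $n$-th term becomes $O(|p_n|n^{-1}\sH_\Sigma(x)^{-1})$, uniformly for $T\ge2$. This bound is summable and integrable. By dominated convergence, the quotient tends to $c_\chi P(1)\int\phi\chi_\Sigma\dd\nu_\Sigma$. All three claims follow.
\end{proof}

\section{Wild points}\label{sect:wild}

\begin{defn}
A point $x\in\bS$ is \emph{wild} if every nonconstant regular function $u\in F[S]$ satisfies $|u(x_v)|_v>1$ for infinitely many $v$.
\end{defn}

\begin{lem}\label{lem:wild}
With respect to $\tau$, almost every point of $\bS$ is wild.
\end{lem}

\begin{proof}
As $F[S]$ is countable, we may fix $u$. Since $X$ is smooth and projective, $u$ has a pole along some $D_\alpha$. Apply Lemma~\ref{lem:local} with $Q=\mathbb G_m$ and $\psi=u$. It shows that $\tau_v(|u|_v>1)\gg q_v^{-1}$ for almost all $v$ having a place of relative degree one in $F_\alpha$. The sum of $q_v^{-1}$ over these $v$ diverges, because $\zeta_{F_\alpha}$ has a pole at $1$. The events $|u(x_v)|_v>1$ are independent, so the Borel--Cantelli lemma applies.
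\end{proof}

\section{Multiple mixing near wild points}\label{sect:mixing}

Let $\tilde Y:=\tilde H(F)\backslash\tilde H(\A)$, with its invariant probability measure. The group $\tilde H$ is simply connected and almost $F$-simple, which is the hypothesis of the following theorem.

\begin{thm}[{\cite[Corollary 1.12]{GMO}; see also \cite[Theorem 1.8]{GO}}]\label{thm:mix}
For $f,f'\in\mathsf L^2(\tilde Y)$, as $h\to\infty$ in $\tilde H(\A)$,
$$
\int_{\tilde Y}f'(z)f(zh)\dd z\to\int_{\tilde Y}f'\dd z\int_{\tilde Y}f\dd z .
$$
\end{thm}

We first transfer this to $Y$. Let $\mathsf C_b(Y)$ be the space of bounded continuous real functions. For $f\in\mathsf C_b(Y)$, $h\in\tilde H(\A)$ and $g\in H(\A)$, put
$$
(hf)(g):=f(g\pi(h)),\qquad Ef(g):=\int_{\tilde Y}f(\pi(z)g)\dd z .
$$
If $H$ is simply connected, $Ef$ is just the mean of $f$. In general, $H$ acts on $\tilde H$ by conjugation, and $H(F)$ preserves $\tilde H(F)$ and $\mathrm dz$. Hence $Ef\in\mathsf C_b(Y)$. The operator $E$ commutes with right translations, so uniqueness of the invariant probability measure on $Y$ gives
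\begin{equation}\label{eq:E1}
\int_YEf\dd y=\int_Yf\dd y .
\end{equation}
The identity $\pi(z)g\pi(h)=\pi(z\cdot ghg^{-1})g$ shows that $Ef$ is invariant under the normal subgroup $\pi(\tilde H(\A))$. Therefore
\begin{equation}\label{eq:E2}
E(f'\cdot Ef)=Ef'\cdot Ef,\qquad E^2=E.
\end{equation}
The same identity and Theorem~\ref{thm:mix} give
\begin{equation}\label{eq:E3}
E(f'\cdot hf)\to Ef'\cdot Ef\quad\text{pointwise and boundedly, as }h\to\infty .
\end{equation}

For $f_1,\dots,f_r\in\mathsf C_b(Y)$, define a bounded continuous function on $S(\A)$ by
$$
\Delta(x):=\int_Y\prod_{i=1}^rf_i(yx_i)\dd y-\int_Y\prod_{i=1}^rEf_i(yx_i)\dd y .
$$

\begin{thm}\label{thm:wild}
If a sequence $x^{(n)}\in S(\A)$ converges in $\bS$ to a wild point $x$, then $\Delta(x^{(n)})\to0$.
\end{thm}

\begin{proof}
Let $\mu_n$ be the image of $\mathrm dy$ under the map $y\mapsto(yx_i^{(n)})_i\in Y^r$. All its marginals equal $\mathrm dy$, so the sequence is tight. Passing to a subsequence, we may assume that $\mu_n$ converges to a probability measure $\mu$ on all bounded continuous functions.

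Regard $\tilde H(F_v)$ as the subgroup of $\tilde H(\A)$ supported at $v$. For $h\in\tilde H(F_v)$, the measure $\mu_n$ is invariant under $\big((x^{(n)}_{i,v})^{-1}h\,x^{(n)}_{i,v}\big)_i$. These elements converge as $n\to\infty$. Hence
\begin{equation}\label{eq:inv}
\mu\text{ is invariant under }(x_{i,v}^{-1}h\,x_{i,v})_i,\quad\text{for all $v$ and all }h\in\tilde H(F_v).
\end{equation}

We prove, by induction on the size of a nonempty set $A\subseteq\{1,\dots,r\}$, that
\begin{equation}\label{eq:ind}
\mu\Big(\bigotimes_{i\in A}f_i\Big)=\mu\Big(\bigotimes_{i\in A}Ef_i\Big)\qquad\text{for all }f_i\in\mathsf C_b(Y).
\end{equation}
The full set gives the theorem, and the case $\#A=1$ is \eqref{eq:E1}.

Let $\#A\ge2$ and $j\in A$. Choose $k\in A\setminus\{j\}$ and a noncentral $\gamma\in\tilde H(F)$; it exists since $\tilde H(F)$ is Zariski dense. For each place $v$, put
$$
h_{i,v}:=x_{i,v}^{-1}x_{k,v}\,\gamma\,x_{k,v}^{-1}x_{i,v}\in\tilde H(F_v).
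$$
By \eqref{eq:inv}, the element $(h_{i,v})_i$ preserves $\mu$. The morphism $S\to\tilde H$ given by $s\mapsto s_j^{-1}s_k\gamma s_k^{-1}s_j$ is not constant. In a matrix realization of $\tilde H$, it thus has a nonconstant entry. Since $x$ is wild, $h_{j,v}\notin\tilde H(\fo_v)$ for infinitely many $v$. Let $v$ run through an infinite sequence of distinct such places along which the set
$$
J:=\{i\in A\mid h_{i,v}\notin\tilde H(\fo_v)\}
$$
is constant. Then $j\in J$. Also $k\notin J$, because $h_{k,v}=\gamma$ is integral for almost all $v$. By the definition of the adelic topology,
$$
h_{i,v}\to\infty\quad(i\in J),\qquad h_{i,v}\to1\quad(i\in A\setminus J).
$$

Put $\Phi_v:=\bigotimes_{i\in J}h_{i,v}f_i$ and $\Phi:=\bigotimes_{i\in J}Ef_i$. Let $\Phi':=\bigotimes_{i\in J}f'_i$, with arbitrary $f'_i\in\mathsf C_b(Y)$. The inductive hypothesis for $J$, together with \eqref{eq:E3} and \eqref{eq:E2}, gives
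$$
\mu(\Phi'\Phi_v)=\mu\Big(\bigotimes_{i\in J}E(f'_i\cdot h_{i,v}f_i)\Big)
\longrightarrow\mu\Big(\bigotimes_{i\in J}E(f'_i\cdot Ef_i)\Big)=\mu(\Phi'\Phi).
$$
The functions $\Phi_v$ and $\Phi$ are uniformly bounded and are themselves of the form $\Phi'$. It follows that $\Phi_v\to\Phi$ weakly in $\mathsf L^2(\mu)$. On the other hand,
$$
\Psi_v:=\bigotimes_{i\in A\setminus J}h_{i,v}f_i\longrightarrow\Psi:=\bigotimes_{i\in A\setminus J}f_i
$$
pointwise and boundedly, hence in the norm of $\mathsf L^2(\mu)$. By invariance,
$$
\mu\Big(\bigotimes_{i\in A}f_i\Big)=\mu(\Psi_v\Phi_v)\longrightarrow\mu(\Psi\Phi).
$$
Thus, whatever the functions $f_i$, the left side of \eqref{eq:ind} is unchanged when $E$ is applied to those with $i\in J$, among them $f_j$. Doing this for each $j\in A$ in turn, and using $E^2=E$, we obtain \eqref{eq:ind}.
\end{proof}

\begin{coro}\label{cor:average}
We have $\beta_T(|\Delta|)\to0$ as $T\to\infty$.
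\end{coro}

\begin{proof}
Let $\epsilon>0$. The space $\bS$ has a countable base of open sets, each depending on finitely many places. By Theorem~\ref{thm:wild}, every wild point lies in a basic open set on whose adelic points $|\Delta|<\epsilon$. By Lemma~\ref{lem:wild}, some finite union $O$ of these sets has $\tau(O)>1-\epsilon$. Proposition~\ref{prop:volume}(2) gives $\beta_T(O)\to\tau(O)$. Hence $\limsup\beta_T(|\Delta|)\le\epsilon(1+\sup|\Delta|)$.
\end{proof}

\section{Counting rational points}\label{sect:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\rho>1$. By Lemma~\ref{lem:translate}, there is an open neighborhood $U$ of $1$ in $H(\A)$ such that
\begin{equation}\label{eq:round}
\rho^{-1}\sH(x)\le\sH(x\cdot g)\le\rho\,\sH(x)\qquad(x\in S(\A),\ g\in U^r).
\end{equation}
We may take $U=U_\infty\times W$, where $W$ is a compact open subgroup of the finite adelic points of $H$, and $U_\infty$ lies in the open subgroup $\prod_{v\mid\infty}\pi(\tilde H(F_v))$. Choose a continuous right $W$-invariant function $\theta\ge0$ on $H(\A)$, of integral $1$, with compact support in $U$. Put
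$$
f(y):=\sum_{\gamma\in H(F)}\theta(\gamma^{-1}y),\qquad
I(T):=\int_{B_T}\int_Y\prod_{i=1}^rf(yx_i)\dd y\dd x .
$$
Unfolding the factor with $i=r$ turns the inner integral into
$$
\sum_{\gamma\in S(F)}\int_{H(\A)}\theta(g_r)\prod_{i<r}\theta(\gamma_i^{-1}g_rx_i)\dd g_r .
$$
Substitute $g_i=\gamma_i^{-1}g_rx_i$ for $i<r$, so that $x=\gamma\cdot g$. We find
$$
I(T)=\int_{G(\A)}\#\{\gamma\in S(F)\mid\sH(\gamma\cdot g)\le T\}\prod_{i=1}^r\theta(g_i)\dd g .
$$
By \eqref{eq:round},
\begin{equation}\label{eq:sandwich}
I(T/\rho)\le\sN(T)\le I(\rho T).
\end{equation}

The commutator map of $H$ lifts to a morphism $H\times H\to\tilde H$. Hence $H_W:=H(F)\pi(\tilde H(\A))W$ is an open normal subgroup of $H(\A)$ with abelian quotient. Its index $m$ is finite, since $Y$ has finite volume. The function $Ef$ is constant on $H_W$ and vanishes elsewhere, so $Ef=m\mathbf 1_{H_W}$ by \eqref{eq:E1}. With $S_W:=H_W^{r-1}\subset S(\A)$, this gives
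$$
\int_Y\prod_{i=1}^rEf(yx_i)\dd y=m^{r-1}\mathbf 1_{S_W}(x)=\sum_\chi\chi(x),
$$
where $\chi$ runs over the characters of the finite abelian group $S(\A)/S_W$. These belong to $\mathfrak X$. By Corollary~\ref{cor:average} and Proposition~\ref{prop:volume}(3), the limit
$$
c_W:=\lim_{T\to\infty}\frac{I(T)}{\vol(B_T)}=\lim_{T\to\infty}m^{r-1}\beta_T(S_W)
$$
exists. Applying Lemma~\ref{lem:translate} to representatives of the cosets of $S_W$, we find $C>0$ such that
$$
\vol(B_T)\le m^{r-1}\vol(B_{CT}\cap S_W)\qquad\text{for all }T.
$$
By Proposition~\ref{prop:volume}(1), it follows that $c_W\ge1/C>0$. The same proposition and \eqref{eq:sandwich} yield
$$
\rho^{-1}c_W\le\liminf_{T\to\infty}\frac{\sN(T)}{\vol(B_T)}\le\limsup_{T\to\infty}\frac{\sN(T)}{\vol(B_T)}\le\rho\,c_W .
$$
The two middle terms are therefore positive and finite, with ratio at most $\rho^2$. They do not depend on $\rho$, so they are equal. Since $\vol(B_T)\sim c_0T(\log T)^{b-1}$, this proves \eqref{eq:manin} with $c>0$.
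\end{proof}

\begin{rem}
If $\sH$ is invariant under $W^r$, then $W$ can be kept fixed as $\rho\to1$. We obtain
$$
\sN(T)\sim\vol(H(F)\backslash H_W)^{1-r}\,\vol(B_T\cap S_W),
$$
which is the form of the main term in \cite[Section 5]{GTT}.
\end{rem}

\end{document}
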